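\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}

\newtheorem{theorem}{Theorem}

\title{Infinitely Many Attractors from a Stable Equilibrium at a
Three-Dimensional, Boundary Equilibrium Bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the passage of an equilibrium through a switching manifold
of a three-dimensional, piecewise-smooth, continuous flow can create
a strange attractor, or infinitely many stable periodic orbits.
This occurs even when the equilibrium is linearly stable on both sides
and attracts all nearby orbits up to and including the bifurcation.
The creation of infinitely many attractors is generic in an open set
of one-parameter families, and three is the lowest dimension possible.
We obtain a scaling law that locates the phenomenon in terms of eigenvalues.
\end{abstract}

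\section{Introduction}

A {\em piecewise-smooth, continuous} vector field is formed by joining
smooth vector fields along hypersurfaces, the {\em switching manifolds},
on which their values agree but their derivatives need not.
Circuits with diodes, structures with one-sided supports and feedback loops
with saturating actuators are all modeled in this way \cite{DiBu08}.
The most basic event peculiar to these systems is the
{\em boundary equilibrium bifurcation}, at which the variation of a
parameter, $\mu$, brings an equilibrium onto a switching manifold.
The Jacobian then jumps from one matrix to another, and invariant sets
of size proportional to $|\mu|$ may appear.
To leading order these are the invariant sets of a continuous system
with two linear pieces \cite{DiNo08}.

In the plane such a system has at most one limit cycle \cite{FrPo98},
and by Bendixson's criterion it has none if both matrices are {\em Hurwitz},
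that is, have all their eigenvalues in the open left half-plane.
Much less is known in three dimensions.
Carmona et al.~\cite{CaFr06} showed that two Hurwitz pieces
may be joined to give an unstable boundary equilibrium.
Simpson \cite{Si16} gave numerical evidence that a stable equilibrium
can be replaced by a chaotic attractor.
Rigorous work on chaos has mainly relied on Shilnikov homoclinic orbits,
see \cite{ArCo81,LlPo07} for piecewise-linear flows and
\cite{Gl18} for boundary equilibria of discontinuous flows.
Under further conditions, periodic and strange attractors
occur near such orbits \cite{Ho02}.
That route needs an equilibrium of saddle-focus type.
It says nothing about the case that would normally be judged safe,
in which the equilibrium is stable before, at and after the bifurcation.
Any other attractor is then {\em hidden} in the sense of Leonov and Kuznetsov,
who relate the counting of hidden attractors
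to Hilbert's sixteenth problem \cite{LeKu13}.
To our knowledge it has not been determined whether, in this case,
the attractors must be finite in number, or must be periodic.

Here we show that the answer to both questions is no.
We construct an open set of pairs of Hurwitz matrices for which
the equilibrium of the piecewise-linear system is globally stable when $\mu \le 0$.
For $\mu > 0$ we derive a Poincar\'{e} map that, in a singular limit,
reduces to
\begin{equation}
U \mapsto k \sqrt{U(1-U)}\;.
\nonumber
\end{equation}
From this we obtain a homoclinic tangency, to which the theorems of
Newhouse \cite{Ne79} and of Mora and Viana \cite{MoVi93} apply.
No computer assistance is required.
The outcome is Theorem \ref{th:main}.

Section \ref{sec:prelim} contains the normal form, the two results that we quote,
and the theorem.
A feedback loop is used in \S\ref{sec:example} to interpret it.
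The argument is sketched in \S\ref{sec:outline} and carried out in \S\ref{sec:proof},
and \S\ref{sec:conclusions} discusses what is left open.

\section{Preliminaries and Theorem Statement}
\label{sec:prelim}

Let $X = (x,y,z)^{\sf T}$ and $e_3 = (0,0,1)^{\sf T}$.
Near a generic boundary equilibrium bifurcation in $\mathbb{R}^3$,
coordinates may be chosen \cite{CaFr02,DiBu08} so that
\begin{equation}
\dot{X} = \left\{ \begin{array}{lc}
C^{(L)} X + \mu e_3 + \tilde{F}^{(L)}(X;\mu), & x \le 0 \\
C^{(R)} X + \mu e_3 + \tilde{F}^{(R)}(X;\mu), & x \ge 0
\end{array} \right.\;,
\qquad
C^{(i)} = \left[ \begin{array}{ccc}
-a_2^{(i)} & 1 & 0 \\ -a_1^{(i)} & 0 & 1 \\ -a_0^{(i)} & 0 & 0
\end{array} \right]\;.
\label{eq:full}
\end{equation}
The characteristic polynomial of $C^{(i)}$ is
\begin{equation}
p^{(i)}(\lambda) = \lambda^3 + a_2^{(i)} \lambda^2 + a_1^{(i)} \lambda + a_0^{(i)}\;,
\nonumber
\end{equation}
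and we collect the six coefficients in a vector $a \in \mathbb{R}^6$.
The functions $\tilde{F}^{(i)}$ are $C^\infty$ on a fixed closed ball about
the origin of $\mathbb{R}^4$, are $O(|X,\mu|^2)$, and agree on $x = 0$.
We call (\ref{eq:full}) a {\em family}.
With the $C^\infty$ topology on each piece, the families form a Baire space.
A set is {\em residual} if it contains a countable intersection of open, dense sets.

Dropping the nonlinear terms leaves the {\em truncated system}
\begin{equation}
\dot{X} = \left\{ \begin{array}{lc}
C^{(L)} X + \mu e_3, & x \le 0 \\
C^{(R)} X + \mu e_3, & x \ge 0
\end{array} \right.\;.
\label{eq:pwl}
\end{equation}
Up to a dilation, its phase portrait depends only on the sign of $\mu$.
If both matrices are Hurwitz then $a_0^{(L)}, a_0^{(R)} > 0$,
so (\ref{eq:pwl}) has exactly one equilibrium.
This has $x = \mu / a_0^{(L)}$ when $\mu \le 0$
and $x = \mu / a_0^{(R)}$ when $\mu \ge 0$,
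and it is linearly stable for all $\mu \ne 0$.

We require two facts about homoclinic tangencies.
Let $Q$ be a closed rectangle and $\mathcal{P}_k$ a $C^\infty$ one-parameter family of
embeddings of $Q$ into its interior.
Suppose there is a saddle fixed point whose multipliers satisfy
$|\lambda_s| < 1 < |\lambda_u|$ and $|\lambda_s \lambda_u| < 1$.
Parameterize an arc of its unstable manifold by $s$, and let $\Delta(s,k)$
be the signed offset of this arc from the local stable manifold.
We say there is a {\em generic tangency} at $k = k_0$ if, for some $s$,
\begin{equation}
\Delta = \Delta_s = 0\;, \qquad \Delta_{ss} \ne 0\;, \qquad \Delta_k \ne 0\;.
\label{eq:tangency}
\end{equation}
In that event the following hold.
\begin{itemize}
\item[(N)] (Newhouse \cite{Ne79}, Robinson \cite{Ro83}, see also \cite{PaTa93}.)
Arbitrarily near $k_0$ there is an open interval $I$ such that
$\mathcal{P}_k$ has infinitely many hyperbolic periodic sinks
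for a residual set of $k \in I$.
Moreover the maps $\mathcal{P}_k$, $k \in I$, belong to a $C^2$-open set $\mathcal{O}$
of smooth embeddings in which those with infinitely many such sinks are
$C^\infty$-residual.
\item[(MV)] (Mora and Viana \cite{MoVi93}.)
If also $\log|\lambda_s| / \log|\lambda_u|$ is irrational at $k_0$,
then every neighborhood of $k_0$ contains a set of positive Lebesgue measure
on which $\mathcal{P}_k$ has a strange attractor.
\end{itemize}
The irrationality in (MV) supplies the smooth linearization assumed in \cite{MoVi93}.
As there, a {\em strange attractor} is a compact invariant set
whose basin has nonempty interior and which contains a dense orbit with a
positive Lyapunov exponent.
For a flow we mean the suspension of such a set.

\begin{theorem}~\\
There is a nonempty open set $\mathcal{U} \subset \mathbb{R}^6$,
on which $C^{(L)}$ and $C^{(R)}$ are both Hurwitz, with the following properties.
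\begin{enumerate}
\renewcommand{\labelenumi}{\roman{enumi})}
\item If $a \in \mathcal{U}$ and $\mu \le 0$, the equilibrium of (\ref{eq:pwl})
is globally asymptotically stable.
For any family (\ref{eq:full}) with $a \in \mathcal{U}$, there is a neighborhood of
the origin in which, for all small $\mu \le 0$, every orbit converges to the equilibrium.
\item The set of $a \in \mathcal{U}$ for which (\ref{eq:pwl}) has a strange attractor
for every $\mu > 0$ is not of Lebesgue measure zero.
\item There is a residual subset $\mathcal{R}$ of a nonempty open subset of $\mathcal{U}$
such that, if $a \in \mathcal{R}$, (\ref{eq:pwl}) has infinitely many
hyperbolic, stable periodic orbits for every $\mu > 0$.
For any family with $a \in \mathcal{R}$, the number of such orbits
tends to infinity as $\mu \to 0^+$.
\item There is a nonempty open set of families with $a \in \mathcal{U}$,
and a residual subset of it, each member of which has infinitely many
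hyperbolic, stable periodic orbits for a residual set of $\mu$
in some interval $(0,\mu_0)$.
\end{enumerate}
The attractors in (ii)--(iv) lie within a distance $O(\mu)$ of the origin.
The set $\mathcal{U}$ may be taken to be an arbitrarily small neighborhood of a point
at which the eigenvalues are
\begin{equation}
C^{(L)}:~ -\alpha,~ -\alpha - \delta \pm {\rm i}\;, \qquad
C^{(R)}:~ -\Omega,~ -2\Omega,~ -3\Omega\;,
\label{eq:eigs}
\end{equation}
where $\alpha$ is large, $\delta > 0$ is small, and
\begin{equation}
\Omega = \frac{9 k}{4} \, \frac{{\rm e}^{2 \pi \alpha}}{\sqrt{4 \pi \delta}}\;.
\label{eq:scaling}
\end{equation}
Here $k$ is as close as we wish to the unique root $k^* \in (1.97,1.98)$ of
\begin{equation}
k^3 (2-k) (1+k^2)^2 = 4\;.
\label{eq:kStar}
\end{equation}
\label{th:main}
\end{theorem}

\section{Example}
\label{sec:example}

Take a third-order linear plant under a constant load $\mu$,
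regulated by an actuator that can push in one direction only:
\begin{equation}
\dot{X} = C^{(L)} X + \mu e_3 + b u\;, \qquad u = \max(x,0)\;,
\label{eq:loop}
\end{equation}
where $b$ is the first column of $C^{(R)} - C^{(L)}$.
This is precisely (\ref{eq:pwl}).
With the eigenvalues (\ref{eq:eigs}), the plant is stable when left alone,
and while the actuator is engaged the loop is fast and overdamped.
For $\mu \le 0$ the actuator is idle in the steady state,
and by Theorem \ref{th:main} every transient dies out.
For $\mu > 0$ the steady state is still stable.
Yet for coefficients in $\mathcal{R}$, any positive load, however small,
admits infinitely many distinct stable oscillations.

This does not conflict with the Kalman conjecture,
which is true in three dimensions \cite{Ba88}.
That conjecture assumes stability for every linear feedback
$u = \theta x$ with $0 \le \theta \le 1$.
The corresponding characteristic polynomial is $(1-\theta) p^{(L)} + \theta p^{(R)}$.
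Put $\theta = \Omega^{-5/2}$ and let $\delta \to 0$ with $\alpha$ and $k$ fixed.
Its coefficients satisfy
\begin{equation}
a_2 \to 3 \alpha\;, \qquad a_1 \to 3 \alpha^2 + 1\;, \qquad a_0 \to \infty\;,
\nonumber
\end{equation}
so the Routh-Hurwitz condition $a_2 a_1 > a_0$ fails.
Thus there are unstable intermediate gains,
although none of them gives the Jacobian of (\ref{eq:loop}) at any point.

\section{Proof Outline}
\label{sec:outline}

Everything is governed by the impulse response, $h(t)$, of the left half-system.
When $\delta = 0$ we have $h = {\rm e}^{-\alpha t}(1 - \cos t)$,
which has a double zero at $t = 2\pi$.
When $\delta > 0$ this zero is lifted and $h$ is positive for all $t > 0$.

For $\mu \le 0$ the positivity of $h$ prevents an orbit that has completed
a passage through $x > 0$ from ever returning there.
Hence orbits switch at most three times, and global stability follows.

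For $\mu > 0$ the constant forcing drives orbits back toward the switching manifold.
An orbit of size $1/\delta$ just reaches it near $t = 2\pi$, where $h$ is small.
Its speed of arrival grows with its size at first, but then falls to zero
like a square root as the orbit approaches grazing.
The stiff right half-system acts like an impact and turns this speed into the
size of the next loop.
The return map therefore has a fold.
The square root is the one found by Nordmark for impact oscillators \cite{No91}.
We work on a rectangle that contains the fold but avoids grazing,
so all crossings are transverse and the map is smooth.

Large $\alpha$ makes the map nearly one-dimensional.
At $k = k^*$ the critical point of the limiting map lands on a repelling fixed point.
As in the usual treatment of strongly dissipative H\'{e}non maps \cite{PaTa93},
this yields a generic tangency.
The nonlinear terms are restored at the end by scaling space with $\mu$,
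as in \cite{DiNo08,SiMe08}.

\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}

In either half-space, solutions of (\ref{eq:pwl}) satisfy $p^{(i)}(D) x = \mu$,
where $D = \frac{d}{dt}$.
At a point of the switching manifold the one-sided derivatives are related to
the coordinates by
\begin{equation}
y = \dot{x}\;, \qquad z = \ddot{x} + a_2^{(i)} \dot{x}\;.
\label{eq:yz}
\end{equation}
Let $h$ be the inverse Laplace transform of $1/p^{(L)}$ and let $H(t) = \int_0^t h$.
The solution of the left half-system through $(0,y_0,z_0)^{\sf T}$ has
\begin{equation}
x(t) = y_0 h'(t) + z_0 h(t) + \mu H(t)\;.
\label{eq:leftSol}
\end{equation}
If $C^{(L)}$ has eigenvalues $-\alpha$ and $-\alpha - \omega \delta \pm {\rm i} \omega$,
with $\alpha, \delta, \omega > 0$, then
$h(t) = \omega^{-2} {\rm e}^{-\alpha t} g(\omega t)$, where
\begin{equation}
g(t) = \int_0^t {\rm e}^{-\delta s} \sin s \, ds
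= \frac{1 - {\rm e}^{-\delta t} (\cos t + \delta \sin t)}{1 + \delta^2}\;.
\label{eq:g}
\end{equation}
The lobes of the integrand alternate in sign and decrease in area,
so $g(t) > 0$ for $t > 0$.\\

\noindent
{\bf Step 1:}~~~{\em Establish global stability for $\mu \le 0$.}\\
Suppose $C^{(L)}$ is as above, $C^{(R)}$ has eigenvalues $0 > -c_1 > -c_2 > -c_3$, and
\begin{equation}
c_3 > \alpha + \frac{\omega (1+\delta^2)}{\sqrt{2 \pi \delta}}\;.
\label{eq:stabCond}
\end{equation}
These conditions define an open subset of $\mathbb{R}^6$.
We first show that
\begin{equation}
h'(t) + c_3 h(t) > 0\;, \qquad t > 0\;.
\label{eq:hPos}
\end{equation}
If $g'(t) < 0$ then $\sin t < 0$ and $t > \pi$.
Writing $w = {\rm e}^{-\delta t}$, (\ref{eq:g}) gives
\begin{equation}
\frac{-g'}{(1+\delta^2) g} \le \frac{w |\sin t|}{1 - w \cos t}
\le \frac{w}{\sqrt{1-w^2}} = \frac{1}{\sqrt{{\rm e}^{2 \delta t} - 1}}
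\le \frac{1}{\sqrt{2 \pi \delta}}\;.
\nonumber
\end{equation}
With (\ref{eq:stabCond}) this implies (\ref{eq:hPos}).

Let $\mu \le 0$ and consider a solution of (\ref{eq:pwl}) with
$x(t_0) = x(t_1) = 0$ and $x > 0$ on $(t_0,t_1)$.
On this interval put
\begin{equation}
m_1 = (D + c_1) x\;, \qquad m_2 = (D + c_2) m_1\;,
\nonumber
\end{equation}
so that $(D + c_3) m_2 = \mu \le 0$.
Suppose $m_2(t_1) > 0$.
Since ${\rm e}^{c_3 t} m_2$ is nonincreasing, $m_2 > 0$ throughout.
As $m_1(t_0) = \dot{x}(t_0) \ge 0$, it follows that $m_1 > 0$ on $(t_0,t_1]$.
But then $x(t_1) > 0$, a contradiction.
Thus $m_2(t_1) \le 0$.
By (\ref{eq:yz}), $m_2 = z - c_3 y$ at $t_1$, so the exit point satisfies
$z \le c_3 y$ and $y \le 0$.
Starting from this point, (\ref{eq:leftSol}) and (\ref{eq:hPos}) give
\begin{equation}
x \le y \, (h' + c_3 h) + \mu H \le 0
\nonumber
\end{equation}
for all later times.

Consequently each forward orbit changes half-system at most three times.
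It then converges to the equilibrium of its final half-system.
That point lies in the corresponding closed half-space,
so it is the equilibrium of (\ref{eq:pwl}).
For $\mu < 0$ this equilibrium is linearly stable.
For $\mu = 0$, choose $M \ge 1$ and $\gamma > 0$ with
$\| {\rm e}^{t C^{(i)}} \| \le M {\rm e}^{-\gamma t}$ for both $i$ and all $t \ge 0$. Then
\begin{equation}
|X(t)| \le M^4 {\rm e}^{-\gamma t} |X(0)|\;.
\label{eq:expStab}
\end{equation}
In both cases the equilibrium is globally asymptotically stable.\\

\noindent
{\bf Step 2:}~~~{\em Compute the passage through $x < 0$.}\\
In Steps 2 to 5 we set $\mu = 1$ and use the eigenvalues (\ref{eq:eigs}),
with $\Omega$ given by (\ref{eq:scaling}) and $k \in [1.97,1.98]$. Let
\begin{equation}
\varepsilon = \sqrt{4 \pi \delta}\;, \qquad
\rho = {\rm e}^{-2 \pi \alpha}\;, \qquad
H_0 = \int_0^{2\pi} {\rm e}^{-\alpha t} (1 - \cos t) \, dt\;,
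\nonumber
\end{equation}
so that $\Omega = \frac{9k}{4 \rho \varepsilon}$.
The right-hand side of (\ref{eq:stabCond}) is
$\alpha + \sqrt{2} (1+\delta^2) / \varepsilon$, while $c_3 > 13 / \varepsilon$.
Hence, for each $\alpha$, Step 1 applies once $\varepsilon$ is small.

On the switching manifold introduce coordinates $(U,V)$ by
\begin{equation}
y_0 = -\frac{2 H_0}{\varepsilon} V\;, \qquad
z_0 = -\frac{2 H_0}{\rho \varepsilon^2} U\;,
\label{eq:UV}
\end{equation}
and let $(U,V)$ range over a small neighborhood of
\begin{equation}
Q = [0.1,\,0.995] \times [0.005,\,0.1]\;.
\nonumber
\end{equation}
For the rest of this step $\alpha$ is fixed.
Constants may depend on it, and are locally uniform in it.

From (\ref{eq:g}),
\begin{equation}
g(2\pi + \varepsilon \tau) = \frac{1 - {\rm e}^{-\varepsilon^2/2}}{1 + \delta^2}
+ {\rm e}^{-\varepsilon^2/2} \int_0^{\varepsilon \tau} {\rm e}^{-\delta s} \sin s \, ds\;.
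\nonumber
\end{equation}
Therefore
$\hat{h}(\tau;\varepsilon) = h(2\pi + \varepsilon \tau) / (\rho \varepsilon^2)$
extends analytically to $\varepsilon = 0$, where it equals $\frac{1}{2}(1+\tau^2)$.
By (\ref{eq:leftSol}) and (\ref{eq:UV}), the function
$\chi(\tau) = x(2\pi + \varepsilon \tau) / H_0$ is
\begin{eqnarray}
\chi(\tau) & = & \frac{H(2\pi + \varepsilon \tau)}{H_0} - 2 U \hat{h} - 2 \rho V \hat{h}_\tau
\nonumber \\
& = & 1 - U (1 + \tau^2) - 2 \rho V \tau + O(\varepsilon)\;.
\label{eq:chi}
\end{eqnarray}
It is analytic in $(\tau,U,V,\varepsilon)$, so the error term may be differentiated.
Since $0 < U < 1$, the quadratic in (\ref{eq:chi}) has two simple roots.
The smaller is
\begin{equation}
\tau_- = -\frac{\rho V + \sqrt{U(1-U) + \rho^2 V^2}}{U}\;,
\nonumber
\end{equation}
and by the implicit function theorem it continues analytically to a root of $\chi$.

We must check that this root is the first return to $x = 0$.
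There is a $t_* \in (0,\pi)$, independent of small $\varepsilon$,
with $h' > 0$ on $(0,t_*]$.
On that interval $H \le t_* h$, so $x \le (z_0 + t_*) h < 0$.
For $t \in [t_*,2\pi - \varepsilon]$ write $\sigma = (2\pi - t)/\varepsilon$.
Since $g' = {\rm e}^{-\delta t} \sin t$ and $0 < g(2\pi) \le \varepsilon^2/2$,
there are constants $c, C > 0$ such that
\begin{equation}
h \ge c \, \varepsilon^2 \sigma^2\;, \qquad
|h'| \le C \varepsilon \sigma\;, \qquad H \le C\;.
\nonumber
\end{equation}
With new constants, (\ref{eq:leftSol}) then gives $x \le C + C \sigma - c \sigma^2$.
This is negative for $\sigma \ge \sigma_0$, where $\sigma_0$ is independent of
$\varepsilon$ and may be assumed to exceed $|\tau_-| + 1$.
On the remaining interval, $-\sigma_0 \le \tau \le 0$, (\ref{eq:chi}) holds uniformly
together with its derivative, so $\chi$ has no other root there.

By (\ref{eq:yz}) the orbit enters $x > 0$ at the point
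\begin{equation}
y_1 = \frac{2 H_0}{\varepsilon} W\;, \qquad
z_1 = -\frac{2 H_0}{\varepsilon^2} Z\;,
\label{eq:entry}
\end{equation}
where, evaluating at the root,
\begin{equation}
\begin{split}
W & = \tfrac{1}{2} \chi' = \sqrt{U(1-U) + \rho^2 V^2} + O(\varepsilon)\;, \\
Z & = -\tfrac{1}{2} \chi'' - \varepsilon a_2^{(L)} W = U + O(\varepsilon)\;.
\end{split}
\label{eq:WZ}
\end{equation}

\noindent
{\bf Step 3:}~~~{\em Compute the passage through $x > 0$ and form the map $\mathcal{P}$.}\\
Let $A = 2 H_0 / \varepsilon$, use $s = \Omega t$ as time, and put
$(x,y,z) = A \, (\xi/\Omega, \eta, \Omega \zeta)$.
The right half-system becomes
\begin{equation}
\xi' = -6 \xi + \eta\;, \qquad
\eta' = -11 \xi + \zeta\;, \qquad
\zeta' = -6 \xi + \nu\;,
\nonumber
\end{equation}
where $\nu = 1/(A \Omega^2) = O(\varepsilon^3)$.
By (\ref{eq:entry}) the initial point is $(0,W,\zeta_0)$,
with $\zeta_0 = -\frac{4 \rho Z}{9 k}$.

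When $\zeta_0 = \nu = 0$ the solution has
\begin{equation}
\xi(s) = \frac{W}{2} \, {\rm e}^{-s} (1 - {\rm e}^{-s}) (3 {\rm e}^{-s} - 1)\;.
\nonumber
\end{equation}
Its first positive zero is $s = \log 3$, and there
\begin{equation}
\eta = \xi' = -\frac{W}{9}\;, \qquad
\zeta = -6 \int_0^{\log 3} \xi \, ds = -\frac{4 W}{9}\;.
\nonumber
\end{equation}
Both crossings are transverse, since $W$ is bounded away from zero.
Thus the first exit point is an analytic function of $(W,\zeta_0,\nu)$
for small $\zeta_0$ and $\nu$.
Its coordinates (\ref{eq:UV}) are $U = -\frac{9k}{4} \zeta$ and $V = -\eta$.

Let $\mathcal{P}$ be the composition of the two passages.
It is a smooth embedding, because the crossings are transverse
and solutions are unique in both directions of time.
In view of (\ref{eq:WZ}), if first $\varepsilon \to 0$ and then $\alpha \to \infty$,
the map $\mathcal{P}$ converges to
\begin{equation}
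\mathcal{P}^0(U,V) = \left( f(U), \frac{f(U)}{9k} \right)\;, \qquad
f(U) = k \sqrt{U(1-U)}\;,
\label{eq:limitMap}
\end{equation}
together with all derivatives in $(U,V,k)$.
Since
\begin{equation}
\mathcal{P}^0(Q) \subset [0.13,\,0.99] \times [0.007,\,0.06]\;,
\nonumber
\end{equation}
near this limit $\mathcal{P}$ maps $Q$ into its interior.\\

\noindent
{\bf Step 4:}~~~{\em Follow the critical point of $f$.}\\
The map $f$ has a nondegenerate maximum at $\frac{1}{2}$, and a fixed point
\begin{equation}
U^* = \frac{k^2}{1+k^2}\;, \qquad f'(U^*) = \frac{1-k^2}{2} < -1\;.
\nonumber
\end{equation}
Also $f(1-U^*) = U^*$ and $f^2(\frac{1}{2}) = \frac{k}{2} \sqrt{k(2-k)}$.
Hence $f^2(\frac{1}{2}) = 1 - U^*$ exactly when (\ref{eq:kStar}) holds.
The left-hand side of (\ref{eq:kStar}) exceeds $5$ at $k = 1.97$
and is less than $3.8$ at $k = 1.98$.
In between, its logarithmic derivative
\begin{equation}
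\frac{3}{k} + \frac{4k}{1+k^2} - \frac{1}{2-k}
\nonumber
\end{equation}
is negative. So $k^*$ exists and is a simple root.
As $f'(1-U^*) \ne 0$, at $k = k^*$ we have
\begin{equation}
f^3(\tfrac{1}{2}) = U^*\;, \qquad
\frac{d}{dk} \left( f^3(\tfrac{1}{2}) - U^* \right) \ne 0\;.
\label{eq:forward}
\end{equation}

Next we show that $\frac{1}{2}$ has a backward orbit converging to $U^*$.
The right inverse branch of $f$,
\begin{equation}
\phi(U) = \frac{1}{2} \left( 1 + \sqrt{1 - 4 U^2 / k^2} \right)\;,
\nonumber
\end{equation}
is decreasing and maps $[\frac{1}{2},0.94]$ into its interior.
So $\phi^n(\frac{1}{2})$ tends either to $U^*$ or to a two-cycle $\{U_1,U_2\}$ of $f$
in this interval.
A two-cycle satisfies
\begin{equation}
U_2^2 = k^2 U_1 (1-U_1)\;, \qquad U_1^2 = k^2 U_2 (1-U_2)\;.
\nonumber
\end{equation}
Subtracting these shows that $S = U_1 + U_2$ equals $k^2/(k^2-1)$.
Adding them gives $U_1^2 + U_2^2 = U^* S$.
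Since $1.34 < S < 1.35$ and $U^* > 0.79$,
\begin{equation}
(U_1 - U_2)^2 = S \, (2 U^* - S) > \tfrac{1}{4}\;,
\nonumber
\end{equation}
and the two-cycle does not fit in the interval.
Thus $\phi^n(\frac{1}{2}) \to U^*$.\\

\noindent
{\bf Step 5:}~~~{\em Obtain a generic tangency.}\\
The map $\mathcal{P}^0$ has a hyperbolic fixed point with multipliers $f'(U^*)$ and $0$.
Its local unstable manifold lies in the line $V = U/(9k)$,
and its local stable manifold in the line $U = U^*$.
The stable manifold theorem does not require invertibility \cite{Ru89}.
Therefore near the limit (\ref{eq:limitMap}), $\mathcal{P}$ has a saddle
with $|\lambda_s \lambda_u| < 1$ whose local manifolds are graphs,
$V = \psi^u(U,k)$ and $U = \psi^s(V,k)$.
They are defined on intervals of fixed length and converge smoothly to the two lines.

Fix $n$ so large that $q = \phi^n(\frac{1}{2})$, evaluated at $k^*$,
is interior to the domain of $\psi^u$.
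For $(s,k)$ near $(q,k^*)$ let
\begin{equation}
(\tilde{U},\tilde{V}) = \mathcal{P}^{n+3} \big( s,\psi^u(s,k) \big)\;, \qquad
\Delta(s,k) = \tilde{U} - \psi^s(\tilde{V},k)\;.
\nonumber
\end{equation}
In the limit, $\Delta$ converges smoothly to $\Delta^0(s,k) = f^{n+3}(s) - U^*$.
The orbit of $q$ meets the critical point exactly once, at time $n$.
So at $(q,k^*)$ we have $\Delta^0 = \Delta^0_s = 0$ and
\begin{equation}
\Delta^0_{ss} = f'(1-U^*) \, f'(\tfrac{k}{2}) \, f''(\tfrac{1}{2}) \,
\big( (f^n)'(q) \big)^2 \ne 0\;.
\nonumber
\end{equation}
Because $(f^3)'(\frac{1}{2}) = 0$, the derivative $\Delta^0_k$ equals
the one in (\ref{eq:forward}) and is nonzero.
The Jacobian of $(\Delta^0,\Delta^0_s)$ with respect to $(s,k)$ is therefore nonsingular.
It follows that $\mathcal{P}$ satisfies (\ref{eq:tangency})
at a locally unique value $k = k_0(\alpha,\varepsilon)$,
which is smooth in its arguments and tends to $k^*$ in the limit.

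To deal with resonances, choose a smooth function $\varepsilon(\alpha) > 0$
that decays so rapidly that $\mathcal{P} \to \mathcal{P}^0$ as $\alpha \to \infty$
and (\ref{eq:stabCond}) holds.
Along the resulting curve of tangencies, $\lambda_s$ is nonzero and tends to zero,
while $\lambda_u$ tends to $\frac{1}{2}(1 - {k^*}^2)$.
Hence
\begin{equation}
\Lambda = \frac{\log|\lambda_s|}{\log|\lambda_u|}
\nonumber
\end{equation}
is a smooth, unbounded function of $\alpha$.
There are thus arbitrarily large values of $\alpha$ at which
$\frac{d\Lambda}{d\alpha} \ne 0$.
Fix one, and let $a^*$ be the corresponding point of $\mathbb{R}^6$.\\

\noindent
{\bf Step 6:}~~~{\em Find the attractors of the truncated system.}\\
From now on the constants in (\ref{eq:UV}) are frozen at their values for $a^*$.
Complete $k$ to smooth coordinates $(k,\vartheta) \in \mathbb{R} \times \mathbb{R}^5$
near $a^*$, in such a way that the curve $\vartheta = {\rm const}$ through $a^*$
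is the one used above.
Let $\mathcal{U}$ be a small open box about $a^*$ in these coordinates.
On $\mathcal{U}$ Step 1 applies, which proves the first claim of (i).
By transversality of the crossings, $\mathcal{P}$ is defined on $Q$
and depends smoothly on $a \in \mathcal{U}$.
By (\ref{eq:tangency}) we may choose the box so that, for every $\vartheta$, there is
a generic tangency in it at some $k = k_0(\vartheta)$.
By the choice of $a^*$ we may also assume that $\Lambda$, evaluated at this tangency,
has nonzero gradient as a function of $\vartheta$.

It follows that $\Lambda$ is irrational for almost every $\vartheta$.
For these values (MV) gives a set of $k$ of positive measure for which
$\mathcal{P}$ has a strange attractor.
Fubini's theorem, and the invariance of (\ref{eq:pwl}) under dilations, now give (ii).

Let $\mathcal{G}$ be the set of $a \in \mathcal{U}$ for which $\mathcal{P}$
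has infinitely many hyperbolic sinks.
Possessing at least $m$ of them is an open property,
so $\mathcal{G}$ is a countable intersection of open sets.
By (N), for each $\vartheta$ there is an open interval $I$ with rational endpoints such that
$\mathcal{G}$ is dense in $I \times \{\vartheta\}$.
There are only countably many such intervals.
By the Baire category theorem, one of them serves for a set of $\vartheta$ that is
dense in some nonempty open set $\Theta$.
Then $\mathcal{R} = \mathcal{G} \cap (I \times \Theta)$ is residual in $I \times \Theta$,
which proves the first claim of (iii).\\

\noindent
{\bf Step 7:}~~~{\em Restore the nonlinear terms.}\\
Consider a family with $a \in \mathcal{U}$.
For $\mu \ne 0$ the substitution $X = |\mu| \hat{X}$ gives
\begin{equation}
\dot{\hat{X}} = C^{(i)} \hat{X} + {\rm sgn}(\mu) e_3
+ \frac{1}{|\mu|} \tilde{F}^{(i)}(|\mu| \hat{X};\mu)\;.
\label{eq:blowUp}
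\end{equation}
On bounded sets the last term is $O(\mu)$, as are all its derivatives in $\hat{X}$.

By (\ref{eq:expStab}) there is a time $T$ over which (\ref{eq:pwl}), with $\mu = 0$,
reduces $|X|$ by a factor of four.
That vector field is Lipschitz and differs from (\ref{eq:full}) by $O(|\mu| + |X|^2)$.
So by Gronwall's inequality, solutions of (\ref{eq:full}) satisfy
\begin{equation}
|X(T)| \le \tfrac{1}{2} |X(0)| + C |\mu|
\nonumber
\end{equation}
for all $X(0)$ in a fixed ball and all small $\mu$.
If $\mu = 0$ these orbits converge to the origin.
If $\mu < 0$ they enter the compact set $|\hat{X}| \le 3C$.
The truncated system carries this set, in a fixed time, into any prescribed neighborhood
of its equilibrium, which is a hyperbolic sink off the switching manifold.
For small $\mu$ the same is true of (\ref{eq:blowUp}),
and the sink persists with a basin of uniform size.
This completes (i).

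For small $\mu > 0$, (\ref{eq:blowUp}) defines a Poincar\'{e} map $\mathcal{P}^\mu$
on a neighborhood of $Q$.
As the crossings are transverse, $\mathcal{P}^\mu \to \mathcal{P}$ in $C^\infty$
as $\mu \to 0^+$.
Any finite collection of hyperbolic sinks of $\mathcal{P}$ therefore persists,
which completes (iii).
Orbits through $Q$ are uniformly bounded in $\hat{X}$, and so have $X = O(\mu)$.

For (iv), apply (N) at $a^*$ to obtain an open set of maps, $\mathcal{O}$.
Let $\mathcal{W}$ be the nonempty open set of families with
$a \in \mathcal{U}$ and $\mathcal{P} \in \mathcal{O}$.
For $\mu > 0$ let $\mathcal{W}_\mu$ be the open subset of $\mathcal{W}$ on which
$\mathcal{P}^\mu$ is defined, with transverse crossings, and belongs to $\mathcal{O}$.
Each family in $\mathcal{W}$ lies in $\mathcal{W}_\mu$ for all $\mu$
in some interval $(0,\mu_0)$.

Fix $\mu$ and a family in $\mathcal{W}_\mu$.
Any $C^\infty$-small perturbation of $\mathcal{P}^\mu$ on $Q$ can be written as
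$\mathcal{P}^\mu \circ \Psi$, where $\Psi$ is near the identity
and equal to it outside a slightly larger rectangle.
The arcs in $x < 0$ issuing from this rectangle are disjoint, so short pieces of them
form a flow box, with coordinates $(t,w)$, that stays away from the switching manifold.
In this box replace the orbits by the curves
\begin{equation}
t \mapsto \big( t,\; w + \beta(t) (\Psi(w) - w) \big)\;,
\nonumber
\end{equation}
where $\beta$ rises smoothly from $0$ to $1$ and is constant near the ends.
After multiplication by a cutoff in the parameter,
this is a $C^\infty$-small change of $\tilde{F}^{(L)}$ supported in $\{ x < 0,\, \mu > 0 \}$,
and it produces the perturbed map.
By (N), for each $m$ the families for which $\mathcal{P}^\mu$ has at least $m$
hyperbolic sinks are therefore open and dense in $\mathcal{W}_\mu$.

Remove from $\mathcal{W}$ the complements of these sets in $\mathcal{W}_\mu$,
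for all $m$ and all rational $\mu > 0$.
Each complement is nowhere dense, so a residual set of families remains.
For such a family, $\mathcal{P}^\mu$ has infinitely many hyperbolic sinks
at every rational $\mu \in (0,\mu_0)$.
The set of all $\mu \in (0,\mu_0)$ with this property is a countable intersection of
open sets, and hence is residual.
This proves (iv).
$\Box$

\section{Conclusions}
\label{sec:conclusions}

In three dimensions, stability of an equilibrium before, at and after
a boundary equilibrium bifurcation places no finite bound on the number of
attractors created there, and does not exclude strange attractors.
In particular a continuous vector field on $\mathbb{R}^3$ with two Hurwitz linear pieces
and a single equilibrium can have infinitely many hidden attractors.
Neither the dimension nor the number of pieces can be reduced.

The scaling law (\ref{eq:scaling}) has a short explanation.
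Near $t = 2\pi$ the impulse response has a dip of height $\rho \varepsilon^2$
and width $\varepsilon$, up to constants.
An orbit that just reaches the switching manifold there has size
$1/(\rho \varepsilon^2)$ and arrives with speed $1/\varepsilon$.
The right half-system multiplies this speed by $\Omega$ to give the size of the next loop.
Recurrence requires the two sizes to be comparable, that is,
$\Omega \sim 1/(\rho \varepsilon)$.

The theorem has limitations.
We have not estimated how large $\alpha$, or how small $\delta$, must be.
The residual sets in (iii) and (iv) may have measure zero,
and we do not claim that the strange attractors persist on an open set of parameters.
Nor does the proof cover the particular parameter values simulated in \cite{Si16}.

Finally, the fold in our map comes from the complex eigenvalues of $C^{(L)}$.
We do not know whether chaos can be created when all six eigenvalues are real and negative.

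\begin{thebibliography}{99}

\bibitem{ArCo81}
A.~Arneodo, P.~Coullet and C.~Tresser.
Possible new strange attractors with spiral structure.
{\em Comm. Math. Phys.}, 79:573--579, 1981.

\bibitem{Ba88}
N.E.~Barabanov.
On the Kalman problem.
{\em Siberian Math. J.}, 29:333--341, 1988.

\bibitem{CaFr02}
V.~Carmona, E.~Freire, E.~Ponce and F.~Torres.
On simplifying and classifying piecewise-linear systems.
{\em IEEE Trans. Circuits Systems I}, 49:609--620, 2002.

\bibitem{CaFr06}
V.~Carmona, E.~Freire, E.~Ponce and F.~Torres.
The continuous matching of two stable linear systems can be unstable.
{\em Discrete Contin. Dyn. Syst.}, 16:689--703, 2006.

\bibitem{DiBu08}
M.~di~Bernardo, C.J.~Budd, A.R.~Champneys and P.~Kowalczyk.
{\em Piecewise-smooth Dynamical Systems. Theory and Applications.}
Springer, 2008.

\bibitem{DiNo08}
M.~di~Bernardo, A.~Nordmark and G.~Olivar.
Discontinuity-induced bifurcations of equilibria in piecewise-smooth
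and impacting dynamical systems.
{\em Physica D}, 237:119--136, 2008.

\bibitem{FrPo98}
E.~Freire, E.~Ponce, F.~Rodrigo and F.~Torres.
Bifurcation sets of continuous piecewise linear systems with two zones.
{\em Int. J. Bifurcation Chaos}, 8:2073--2097, 1998.

\bibitem{Gl18}
P.A.~Glendinning.
Shilnikov chaos, Filippov sliding and boundary equilibrium bifurcations.
{\em European J. Appl. Math.}, 29:757--777, 2018.

\bibitem{Ho02}
A.J.~Homburg.
Periodic attractors, strange attractors and hyperbolic dynamics
near homoclinic orbits to saddle-focus equilibria.
{\em Nonlinearity}, 15:1029--1050, 2002.

\bibitem{LeKu13}
G.A.~Leonov and N.V.~Kuznetsov.
Hidden attractors in dynamical systems.
{\em Int. J. Bifurcation Chaos}, 23:1330002, 2013.

\bibitem{LlPo07}
J.~Llibre, E.~Ponce and A.E.~Teruel.
Horseshoes near homoclinic orbits for piecewise linear differential systems in $\mathbb{R}^3$.
{\em Int. J. Bifurcation Chaos}, 17:1171--1184, 2007.

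\bibitem{MoVi93}
L.~Mora and M.~Viana.
Abundance of strange attractors.
{\em Acta Math.}, 171:1--71, 1993.

\bibitem{Ne79}
S.E.~Newhouse.
The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms.
{\em Publ. Math. IH\'{E}S}, 50:101--151, 1979.

\bibitem{No91}
A.B.~Nordmark.
Non-periodic motion caused by grazing incidence in an impact oscillator.
{\em J. Sound Vib.}, 145:279--297, 1991.

\bibitem{PaTa93}
J.~Palis and F.~Takens.
{\em Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations.}
Cambridge University Press, 1993.

\bibitem{Ro83}
C.~Robinson.
Bifurcation to infinitely many sinks.
{\em Comm. Math. Phys.}, 90:433--459, 1983.

\bibitem{Ru89}
D.~Ruelle.
{\em Elements of Differentiable Dynamics and Bifurcation Theory.}
Academic Press, 1989.

\bibitem{Si16}
D.J.W.~Simpson.
The instantaneous local transition of a stable equilibrium to a chaotic attractor
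in piecewise-smooth systems of differential equations.
{\em Phys. Lett. A}, 380:3067--3072, 2016.

\bibitem{SiMe08}
D.J.W.~Simpson and J.D.~Meiss.
Unfolding a codimension-two, discontinuous, Andronov-Hopf bifurcation.
{\em Chaos}, 18:033125, 2008.

\end{thebibliography}

\end{document}
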